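\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{fact}{Meromorphy theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\epsilon}

\title{Classical string integrability unwarps AdS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which warp factors are compatible with the Liouville integrability of rigidly rotating strings on AdS$_d\times M$, for $d\geq3$. The internal space $M$ is any connected analytic Riemannian manifold, and any AdS-invariant NS-NS flux is allowed. The first integrals may be meromorphic in the positions, rational in the momenta and algebraic in the parameters of the rotation. We prove that if a complete set exists, even over a small ball of $M$, then the warp factor is constant or is that of AdS$_{d+1}$ sliced by AdS$_d$. The second option is impossible on a closed internal space, at a brane source where the warp factor vanishes, or with NS-NS flux along AdS$_3$. No supersymmetry, internal isometry or GKP vacuum is assumed. The non-integrability of the warped AdS$_3\times$S$^2\times\mathbb{R}\times$CY$_2$ vacua of massive IIA is a special case.

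\medskip
\noindent\textbf{Keywords:} integrability, warped AdS, differential Galois theory, finite-gap potentials.
\end{abstract}

\section{Introduction}

Few AdS vacua are known to have an integrable string, and it is natural to ask what distinguishes them geometrically. Lax connections are hard to find, so much of what we know comes from necessary conditions. In the method of analytic non-integrability \cite{Basu,Stepanchuk}, one truncates the string to a Hamiltonian system and tests that system with differential Galois theory \cite{MR,Kovacic}. A non-integrable truncation is taken to rule out integrability of the background.

This has been done one family at a time, for instance for AdS$_7$ \cite{AdS7,FNG}, AdS$_6$ \cite{AdS6} and AdS$_5$ \cite{AdS5} vacua. Filippas \cite{Filippas} treated the $\mathcal N=(0,4)$ AdS$_3$ vacua of \cite{LMNR1,LMNR2} by applying Kovacic's algorithm to a circular string. Only two T-duals of AdS$_3\times$S$^3\times$T$^4$ survived. He observed that here, as in the AdS$_5$ and AdS$_7$ families, the survivors have a constant AdS warp factor, and suggested that this might be a general rule. Further AdS$_3$ families were excluded in \cite{Rigatos}, and the rule has since been used as a guide to new integrable backgrounds \cite{Evidence}.

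The strongest general results that we know of are those of Wulff \cite{Wulff}, based on factorized worldsheet scattering, and Giataganas \cite{Giataganas}, based on Galois theory. Both expand around a GKP string, which requires a regular critical point of the warp factor. Both constrain only the Hessian of the warp factor at that point. They find the values that occur for a direct product and for AdS$_{d+1}$ sliced by AdS$_d$, with one more value left open in \cite{Wulff} for $d=3$. As noted in \cite{Filippas}, these results do not reach the vacua studied there.

In this paper we prove the rule, using the sector of rigidly rotating strings. Write the metric as $w^2\dd s^2_{\mathrm{AdS}_d}+g$. We show that integrability of this sector, in the sense of Section \ref{sec:def}, implies that on the whole internal space
\begin{equation}\label{main}
w=\text{const}\qquad\text{or}\qquad |\dd w|_g^2=\frac{w^2}{L^2}-1
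\end{equation}
with $L$ a constant. The second option is the AdS$_{d+1}$ slicing, and both options occur. Thus a condition on a Hessian at one point is replaced by an exact equation at every point, and no critical point is needed.

Since the warp factor is unknown, there is no explicit equation on which to run Kovacic's algorithm. We use instead the two free parameters of the rotating string. Tuning them to complex values produces an Airy equation, unless $|\dd w|$ is a function of $w$. Two other limits turn them into spectral parameters, so that two Schr\"odinger potentials built from $w$ must both be finite-gap. These requirements together leave only \eqref{main}.

Section \ref{sec:vacua} describes the backgrounds. Section \ref{sec:string} derives the Hamiltonian system and states the theorem, which is proved in Sections \ref{sec:airy} and \ref{sec:line}. Section \ref{sec:appl} gives the applications and Section \ref{sec:epi} discusses the scope of the result. The algebraic tools are proved in the appendices.

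\section{Warped AdS$_d\times M$ vacua}\label{sec:vacua}

For $d\geq3$ we consider the string-frame fields
\begin{equation}\label{bg}
\dd s^2=f\,\dd s^2_{\mathrm{AdS}_d}+g_{ij}\,\dd y^i\dd y^j,\qquad f=w(y)^2,\qquad H=2b\,\mathrm{vol}_{\mathrm{AdS}_3}+H_M .
\end{equation}
Here AdS$_d$ has unit radius and $H_M$ is a closed three-form on $M$. The constant $b$ is zero unless $d=3$. The dilaton and RR fields do not enter the classical bosonic string, and we do not use the supergravity equations.

We assume that $(M,g)$ is a connected real-analytic Riemannian manifold of dimension $n\geq1$, and that $w>0$ is analytic. Completeness is not required. If the background has sources or is defined piecewise, $M$ is any connected region in which it is analytic. We will often use the metric
\begin{equation}
\hat g=g/f ,
\end{equation}
and norms without a subscript refer to it.

To interpret the second option in \eqref{main}, set $w=L\cosh(x/L)$. Wherever $\dd w\neq0$, the equation says $|\dd x|_g=1$, so the gradient lines of $w$ are geodesics. Over each of them the metric is
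\begin{equation}\label{slicing}
L^2\cosh^2(x/L)\,\dd s^2_{\mathrm{AdS}_d}+\dd x^2 ,
\end{equation}
which is a totally geodesic piece of AdS$_{d+1}$ of radius $L$. For example, AdS$_5\times$S$^5$ is of this type when written as a warped AdS$_3$ background.

\section{String dynamics on AdS$_3\times M$}\label{sec:string}

\subsection{Equations of motion}

The string can be consistently restricted to a totally geodesic AdS$_3\subset$ AdS$_d$. There we take
\begin{equation}
\dd s^2_{\mathrm{AdS}_3}=-\cosh^2r\,\dd t^2+\dd r^2+\sinh^2r\,\dd\phi^2,\qquad B_{t\phi}=b\sinh^2r .
\end{equation}
In conformal gauge, a rigidly rotating string is
\begin{equation}\label{ansatz}
t=\tau+\alpha(\sigma),\qquad \phi=\omega\tau+\beta(\sigma),\qquad r=r(\sigma),\qquad y=y(\sigma).
\end{equation}
This is the Neumann--Rosochatius ansatz \cite{ART}, which contains the folded and spiky strings \cite{Kruczenski}. The integrability of such cohomogeneity-one strings on unwarped spaces was studied in \cite{C1}.

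The worldsheet projects to a curve in $M$, so $H_M$ drops out of the equations of motion. The remaining fields are invariant under $\partial_t+\omega\partial_\phi$. Hence the equations reduce to those of
\begin{equation}
\begin{split}
\mathcal L={}&\tfrac12 f\left(r'^2-\cosh^2r\,\alpha'^2+\sinh^2r\,\beta'^2\right)+\tfrac12g_{ij}y'^iy'^j\\
&-\tfrac12f\left(\omega^2\sinh^2r-\cosh^2r\right)+b\sinh^2r\,(\beta'-\omega\alpha').
\end{split}
\end{equation}
The momenta $p_\alpha,p_\beta$ are conserved, and the off-diagonal Virasoro constraint is $p_\alpha+\omega p_\beta=0$. We solve it by $p_\alpha=\omega a$, $p_\beta=-a$. Then
\begin{equation}
f\cosh^2r\,\alpha'=-\omega(a+b\sinh^2r),\qquad f\sinh^2r\,\beta'=-(a+b\sinh^2r).
\end{equation}
The Hamiltonian is $K/2f$, where
\begin{equation}\label{K}
K=p_r^2+\hat g^{ij}p_ip_j+\left(\omega^2\sinh^2r-\cosh^2r\right)\left(f^2-G^2\right),\qquad
G(r)=\frac{a+b\sinh^2r}{\sinh r\cosh r}.
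\end{equation}
The other Virasoro constraint is $K=0$. Up to a reparametrization, the motion is the flow of $K$ on this surface. The system has $n+1$ degrees of freedom and two parameters $(\omega,a)$.

\subsection{Integrability}\label{sec:def}

Take a ball in $M$, small enough that the background extends holomorphically to a connected complex neighbourhood $\mathcal O$ of it. We call a function \emph{admissible} if it is a quotient of two polynomials in $(p_r,p_i)$ whose coefficients are finite sums of terms
\[
\bigl(\text{holomorphic function of }(r,y)\in\CC\times\mathcal O\bigr)\times\bigl(\text{algebraic function of }(\omega,a)\bigr).
\]
The denominator must not vanish identically on $K=0$. This surface is an irreducible quadric in the momenta, so the denominator then vanishes on no open piece of it. There is no bound on the degrees. The Noether charges and Uhlenbeck integrals of the known integrable examples \cite{ART} are of this form.

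We call the rotating string \emph{integrable} over the ball if there are $n$ admissible functions that, on $K=0$ and for generic $(\omega,a)$, are functionally independent and Poisson-commute with $K$ and with each other. Nothing is required away from the Virasoro constraints.

\begin{theorem}
Suppose that the rotating string on \eqref{bg} is integrable over some ball of $M$. Then one of the following holds on all of $M$:
\begin{enumerate}
\item[(i)] $w$ is constant;
\item[(ii)] $b=0$ and $|\dd w|_g^2=w^2/L^2-1$ for a constant $L>0$.
\end{enumerate}
For $n=1$ the converse also holds.
\end{theorem}

The converse is classical. In case (i), the momentum along $M$ is conserved. In case (ii) with $w$ non-constant, the space is a piece of AdS$_4$. Set $L=1$ in \eqref{slicing} and let
\[
Y_0=e^{i\alpha}\cosh x\cosh r,\qquad Y_1=e^{i\beta}\cosh x\sinh r,\qquad Y_2=\sinh x .
\]
The required function is the Uhlenbeck integral
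\begin{equation}
|Y_2Y_0'-Y_2'Y_0|^2-\omega^{-2}|Y_2Y_1'-Y_2'Y_1|^2-Y_2^2 .
\end{equation}

\subsection{Scaling limits and variational equations}

From now on $t$ denotes a general time variable. Suppose that, in some canonical coordinates $(t,p_t,Z)$, the constraint $K=0$ reads $p_t=-\HH(t,Z)$. Here $Z$ stands for the other $2n$ variables. On the constraint surface, the integrals become functions $I_j(t,Z)$ with
\begin{equation}\label{complete}
\partial_tI_j+\{I_j,\HH\}=0,\qquad \{I_j,I_l\}=0,\qquad \dd_ZI_1\wedge\dots\wedge\dd_ZI_n\neq0 .
\end{equation}
We call such functions a \emph{complete set} for $\HH$.

Let $\FF$ be a differential field of characteristic zero, with derivation $\partial_t$ and algebraically closed constants. We need versions of Ziglin's lemma \cite{Ziglin} and of the Morales--Ramis theorem \cite{MR} over such a field. Their proofs are in Appendix \ref{app:galois}.

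\begin{lemma}\label{lem:ziglin}
If $\HH\in\FF(Z)[[\eps]]$ has a complete set in $\FF(Z)((\eps))$, then it has one in $\FF(Z)[[\eps]]$ whose values at $\eps=0$ form a complete set for $\HH|_{\eps=0}$.
\end{lemma}

\begin{lemma}\label{lem:MR}
Let $\HH$ be a quadratic form in $Z$ over $\FF$, with a complete set in $\FF(Z)$. Then the differential Galois group of its Hamilton equations has an Abelian identity component. The same holds for each decoupled block of these equations.
\end{lemma}

Every scaling used below parametrizes, for small $\eps\neq0$, an open piece of the constraint surface. When the parameters are scaled too, they fill an open subset of $\CC^2$. Therefore neither the denominators of the integrals nor the wedge product in \eqref{complete} becomes the zero series, and Lemma \ref{lem:ziglin} applies.

\section{The level sets of the warp factor}\label{sec:airy}

The first step reduces the problem to one internal dimension.

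\begin{proposition}\label{prop:trans}
If the rotating string is integrable over a ball, then $\dd f\wedge\dd|\dd f|^2=0$ on that ball.
\end{proposition}

For $n=1$ there is nothing to prove. Let $n\geq2$, and suppose that $\dd f\wedge\dd|\dd f|^2\neq0$ at a real point $y_0$ of the ball. We derive a contradiction.

\subsection{A degenerate equilibrium}

The potential in \eqref{K} is the product of
\begin{equation}
x_1=\omega^2\sinh^2r-\cosh^2r,\qquad x_2=f^2-G^2 .
\end{equation}
Thus every point of $N=\{x_1=x_2=0\}$, with zero momentum, is an equilibrium on $K=0$. Using the complex bilinear extension of $\dd r^2+\hat g$, define
\begin{equation}
A=\langle\dd x_1,\dd x_1\rangle,\qquad B=\langle\dd x_1,\dd x_2\rangle,\qquad
\delta=\langle\dd x_2,\dd x_2\rangle .
\end{equation}
On the branch $G=f$ of $N$ these are
\begin{equation}
A=(\partial_rx_1)^2,\qquad B=-2f\,\partial_rG\,\partial_rx_1,\qquad \delta=4f^2\left(|\dd f|^2+(\partial_rG)^2\right).
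\end{equation}
The two normal frequencies of the equilibrium collide where $\delta=0$. We can place such a collision over $y_0$. Choose complex numbers $r_0$, $a$ and $\omega$, in this order, so that
\begin{equation}
\coth2r_0=\frac{2b+i|\dd f|}{2f}\bigg|_{y_0},\qquad G(r_0)=f(y_0),\qquad \omega=\coth r_0 .
\end{equation}
The first equation has a solution because its right side is not real. Since $\partial_rG=2b-2G\coth2r$, we get $\partial_rG=-i|\dd f|$ at $q_0=(r_0,y_0)$. Also $\partial_rx_1=2\coth r_0\neq0$. Hence at $q_0$
\begin{equation}\label{q0}
x_1=x_2=\delta=0,\qquad AB\neq0,\qquad \dd x_1\wedge\dd x_2\wedge\dd\delta\neq0 .
\end{equation}
The last form is a non-zero multiple of $\dd r\wedge\dd f\wedge\dd|\dd f|^2$.

By the implicit function theorem, a complex point with the properties \eqref{q0} exists for all nearby $(\omega,a)$. We may therefore fix generic values of the parameters, at which the integrals are defined and independent. For the rest of this section we use only that they are meromorphic near the equilibrium at $q_0$.

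\subsection{The Airy limit}

Rescale all momenta by a common constant so that $2B(q_0)=1$. The Gram determinant $A\delta-B^2$ does not vanish near $q_0$. So we can complete $x_1,x_2$ by coordinates $\eta^1,\dots,\eta^{n-1}$, centred at $q_0$, such that along $N$
\[
\eta^1=\delta,\qquad \langle\dd\eta^i,\dd x_1\rangle=\langle\dd\eta^i,\dd x_2\rangle=0 .
\]
The matrix $\gamma^{ij}=\langle\dd\eta^i,\dd\eta^j\rangle(q_0)$ is then invertible. Let $p_1,p_2,\pi_i$ be the conjugate momenta, and scale
\begin{equation}
(x_1,p_2,\eta)\to\eps^2(x_1,p_2,\eta),\qquad (p_1,x_2,\pi)\to\eps^3(p_1,x_2,\pi).
\end{equation}
The symplectic form is multiplied by $\eps^5$, and $\eps^{-5}K=K_5+\eps K_6+O(\eps^2)$ with
\begin{equation}
K_5=p_1p_2+x_1x_2,\qquad K_6=A_0p_1^2+(\eta^1+cx_1)p_2^2+\gamma^{ij}\pi_i\pi_j .
\end{equation}
Here $A_0=A(q_0)\neq0$ and $c$ is a constant. The terms in $p_2\pi_i$ and $p_1\pi_i$ have coefficients that vanish on $N$, so they are of higher order.

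Introduce canonical pairs $(\xi,\zeta)$ and $(\theta,\ell)$ by
\begin{equation}
x_1=\xi\cos\theta,\quad p_2=\xi\sin\theta,\quad
p_1=\zeta\cos\theta-\frac{\ell}{\xi}\sin\theta,\quad
x_2=-\zeta\sin\theta-\frac{\ell}{\xi}\cos\theta .
\end{equation}
Indeed $p_1\dd x_1-x_2\dd p_2=\zeta\,\dd\xi+\ell\,\dd\theta$, and $K_5=-\ell$. We can therefore solve the constraint for $\ell$ and use $\theta$ as time. With $Z=(\xi,\zeta,\eta,\pi)$,
\begin{equation}
\HH=-\eps K_6|_{\ell=0}+O(\eps^2),\qquad
K_6|_{\ell=0}=A_0\zeta^2\cos^2\theta+(\eta^1+c\,\xi\cos\theta)\,\xi^2\sin^2\theta+\gamma^{ij}\pi_i\pi_j .
\end{equation}

Each integral is a quotient of convergent power series at the equilibrium. It thus becomes an element of $\FF(Z)((\eps))$ with $\FF=\CC(e^{i\theta})$. By Lemma \ref{lem:ziglin} we may assume that $I_j=I_j^{(0)}+\eps I_j^{(1)}+\dots$, where the $I^{(0)}_j$ are independent and commute. The first two orders of the conservation law are
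\begin{equation}
\partial_\theta I_j^{(0)}=0,\qquad \partial_\theta I_j^{(1)}=\{I_j^{(0)},K_6|_{\ell=0}\}.
\end{equation}
Expand the second equation as a Laurent series in $e^{i\theta}$. Its left side has no constant term. Hence the $I_j^{(0)}\in\CC(Z)$ are a complete set for the $\theta$-average of $K_6|_{\ell=0}$, which is
\begin{equation}
\bar K=\tfrac12\left(A_0\zeta^2+\eta^1\xi^2\right)+\gamma^{ij}\pi_i\pi_j .
\end{equation}

This Hamiltonian has a solution $Z_0(t)$ with $\xi=\zeta=0$, $\eta=(t,0,\dots,0)$ and constant $\pi$. The substitution $Z\to Z_0(t)+\eps Z$ gives the Hamiltonian
\[
\tfrac12\left(A_0\zeta^2+(t+\eps\eta^1)\xi^2\right)+\gamma^{ij}\pi_i\pi_j .
\]
Apply Lemmas \ref{lem:ziglin} and \ref{lem:MR} with $\FF=\CC(t)$. They show that the Galois group of
\begin{equation}
\ddot\xi=-A_0\,t\,\xi
\end{equation}
has an Abelian identity component. But this is Airy's equation. Its potential has no finite pole and has order $-1$ at infinity, so it fails all three of Kovacic's necessary conditions and its Galois group is SL$(2,\CC)$ \cite{Kovacic}. This contradiction proves Proposition \ref{prop:trans}.

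\section{The warp factor along a gradient line}\label{sec:line}

Assume now that the string is integrable over a ball and that $f$ is not constant. Work near a real point of the ball where $\dd f\neq0$. By Proposition \ref{prop:trans}, $|\dd f|$ is a function of $f$ there, so we can define $s$ by $\dd s=\dd f/|\dd f|$. Take the other coordinates $\eta^i$ constant along gradient lines. Then
\begin{equation}
\hat g=\dd s^2+\gamma_{ij}(s,\eta)\,\dd\eta^i\dd\eta^j,\qquad f=f(s),
\end{equation}
with the chosen point at $s=\eta=0$. Primes now denote $s$-derivatives, and $\MM$ is the field of meromorphic germs at $s=0$.

\subsection{Two normal variational equations}

We solve $K=0$ for $p_s$, use $s$ as time, and scale
\[
(r,p_r,\eta,\pi)\to\eps\,(\varrho,p_\varrho,\eta,\pi),
\]
where $\pi$ is conjugate to $\eta$. Up to a function of $s$, the reduced Hamiltonian is $-p_s/\eps^2$. We scale the parameters in two ways, each time leaving a free variable $k$. Write $|\pi|^2=\gamma^{ij}(s,0)\pi_i\pi_j$.

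\paragraph{Circular limit.} Set $(\omega,a)=(\eps^{-3},1/k)$. Before the scaling above, divide the momenta by $\omega a$ and $K$ by $(\omega a)^2$. The potential becomes
\[
\left(\sinh^2r-\eps^6\cosh^2r\right)\left(k^2f^2-\frac{(1+kb\sinh^2r)^2}{\sinh^2r\cosh^2r}\right)
=-1+\eps^2\left(k^2f^2-2bk+1\right)\varrho^2+O(\eps^4).
\]
Hence $2\HH=p_\varrho^2+(k^2f^2-2bk+1)\varrho^2+|\pi|^2+O(\eps)$. At $\eps=0$ the variable $\varrho$ decouples and obeys
\begin{equation}\label{nveC}
\varrho''+\left(k^2f^2-2bk+1\right)\varrho=0 .
\end{equation}
For $b=0$ this is the radial equation of \cite{Filippas}, with $k$ the ratio of winding number to energy.

\paragraph{Folded limit.} Set $(\omega,a)=(k,\eps^3)$. Now $G=\eps b\varrho+O(\eps^2)$, and the potential is
\[
-f^2+\eps^2\left((k^2-1)f^2+b^2\right)\varrho^2+O(\eps^3).
\]
Hence $2f\HH=p_\varrho^2+((k^2-1)f^2+b^2)\varrho^2+|\pi|^2+O(\eps)$. At $\eps=0$ the variable $\psi=w\varrho$ obeys
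\begin{equation}\label{nveF}
\psi''+(k^2+U)\psi=0,\qquad U=\frac{b^2}{f^2}-\frac{w''}{w}-1 .
\end{equation}

In both limits, algebraic functions of $(\omega,a)$ have Puiseux expansions in $\eps$ with coefficients algebraic in $k$. After $\eps$ is replaced by a suitable root, the integrals lie in $\FF(Z)((\eps))$, where $\FF$ is generated by $\MM$ and $\overline{\CC(k)}$. By Lemmas \ref{lem:ziglin} and \ref{lem:MR}, the Galois groups of \eqref{nveC} and \eqref{nveF} over $\FF$ have Abelian identity components.

Since $k$ is an indeterminate, this is a strong condition even on a small disc in $s$. The next lemma, proved in Appendix \ref{app:gap}, makes it explicit. The link between solvability for all $k$ and finite-gap potentials goes back to Drach; see \cite{Brezhnev}.

\begin{lemma}\label{lem:poly}
Let $Q=e^2k^2+q_1k+q_0$, where $e,q_1,q_0$ are holomorphic near $s=0$ and $e(0)\neq0$. Suppose that the Galois group of $\psi''+Q\psi=0$ over $\FF$ has an Abelian identity component. Then
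\begin{equation}\label{sym2}
R'''+4QR'+2Q'R=0
\end{equation}
has a non-zero solution that is polynomial in $k$, with coefficients holomorphic in $s$ and leading coefficient $1/e$.
\end{lemma}

Equation \eqref{sym2} is the equation obeyed by products of two solutions $\psi$. A potential $U$ is called \emph{finite-gap}, or algebro-geometric, if \eqref{sym2} with $Q=k^2+U$ has a non-zero polynomial solution. One may take this solution to be a polynomial in $k^2$, of degree $m$ say. Comparing powers of $k$ then gives a stationary KdV equation
\begin{equation}\label{kdv}
R_{m+1}[U]+\sum_{j=0}^m c_jR_j[U]=0 ,
\end{equation}
with constants $c_j$. The $R_j$ are the homogeneous Gelfand--Dickey polynomials, defined by $R_0=1$ and $-4R_{j+1}'=R_j'''+4UR_j'+2U'R_j$. Each $R_j$ is a non-zero multiple of $U^j$ plus terms of lower degree in $U,U',\dots$. We use the following result of Segal and Wilson \cite[Theorem 6.10]{SW} and Weikard \cite{Weikard}.

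\begin{fact}
A finite-gap potential $U$ extends meromorphically to $\CC$. Its principal part at any pole $s_0$ is $-l(l+1)/(s-s_0)^2$, with $l$ a positive integer. For every $k\in\CC$, all solutions of $\psi''+(k^2+U)\psi=0$ are meromorphic on $\CC$.
\end{fact}

By Lemma \ref{lem:poly}, the potential in \eqref{nveF} is finite-gap. At $k=1$ that equation has the solutions $w\exp(\pm ib\int\dd s/f)$, whose product is $f$. Therefore \emph{$f(s)$ extends meromorphically to $\CC$}. This is a statement about one function; we do not need to extend the background.

\subsection{Case 1: $b\neq0$}

Apply Lemma \ref{lem:poly} to \eqref{nveC}, with $e=f$. The solution $R$ obeys a linear equation, so it continues holomorphically along every path that avoids the poles of $f$. By the identity theorem it remains a polynomial in $k$ with leading coefficient $1/f$. Thus $f$ has no zeros, and $h=1/f$ is entire.

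With $\lambda_j=h^{(j)}/h$, the potential of \eqref{nveF} is
\begin{equation}
U=b^2h^2+\tfrac12\lambda_2-\tfrac34\lambda_1^2-1 .
\end{equation}
Every derivative of $U$ has degree at most one in $h^2$, with coefficients polynomial in the $\lambda_j$. So \eqref{kdv} is a polynomial equation of degree $m+1$ for $h^2$. Its leading coefficient comes only from $U^{m+1}$, and is a non-zero constant because $b\neq0$. The usual bound on the roots of a polynomial gives
\begin{equation}\label{bound}
|h|\leq C\Bigl(1+\sum_{j=1}^{J}|\lambda_j|\Bigr)^{D}
\end{equation}
for some constants $C,D,J$.

If $h$ is a polynomial, the $\lambda_j$ tend to zero at infinity, and \eqref{bound} makes $h$ constant. If $h$ is transcendental, we use Nevanlinna's lemma on the logarithmic derivative \cite{Hayman}. Let $T(\mathsf r)$ be the mean of $\log^+|h|$ on the circle $|s|=\mathsf r$. The lemma says that the mean of $\log^+|\lambda_j|$ is $O(\log T(\mathsf r)+\log\mathsf r)$, outside a set of radii of finite measure. By \eqref{bound}, $T(\mathsf r)$ obeys the same estimate. This is impossible, because $T(\mathsf r)/\log\mathsf r\to\infty$ for a transcendental entire function.

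So $f$ is constant, contrary to our assumption. This case does not occur.

\subsection{Case 2: $b=0$}

Introduce the coordinate $\rho(s)=\int_0^sf\,\dd s$. We first show that it is meromorphic on $\CC$. Let $\psi(s,k)$ solve \eqref{nveF} with the same initial data as $w$ at $s=0$, so that $\psi(s,1)=w$. Then
\begin{equation}
\left(\psi'\,\partial_k\psi-\psi\,\partial_k\psi'\right)'=2k\psi^2 .
\end{equation}
Since $\psi$ is single-valued in $s$ for every $k$, so is $\partial_k\psi$. At $k=1$ the identity shows that $f$ has no residues, as required.

In the coordinate $\rho$, and with $\chi=w\varrho$, equation \eqref{nveC} becomes
\begin{equation}\label{nveW}
\partial_\rho^2\chi+(k^2+W)\chi=0,\qquad W=\frac1{f^2}-\frac{\partial^2_\rho w}{w}.
\end{equation}
If $R$ is the polynomial that Lemma \ref{lem:poly} gives for \eqref{nveC}, then $fR$ solves the product equation of \eqref{nveW}. So $W$ is finite-gap as a function of $\rho$. At $k=0$, \eqref{nveW} has the solutions $\chi_\pm=we^{\pm is}$. By the meromorphy theorem, their ratio $\Phi(\rho)$ is meromorphic on $\CC$. We have obtained
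\begin{equation}\label{factor}
\Phi(\rho(s))=e^{2is},\qquad \{\Phi;\rho\}=2W ,
\end{equation}
where $\{\,;\}$ is the Schwarzian derivative. By continuation, the first identity holds wherever $\rho(s)$ is finite. It factors the exponential into two meromorphic functions. By Picard's theorem there are three possibilities.

\paragraph{$\rho$ is entire and onto.} Then $\Phi$ has no zeros or poles, so $\Phi=e^{2iS}$ with $S$ entire. Now $S(\rho(s))=s+\text{const}$. Hence $\rho$ is injective and therefore affine. This makes $f=\rho'$ constant, which we have excluded.

\paragraph{$\rho$ is entire and omits one value $\rho_0$.} Write $\rho=\rho_0+e^{v}$ with $v$ entire. Since $\Phi$ has no zeros or poles away from $\rho_0$, we have $\Phi(\rho_0+e^z)=e^{2iS(z)}$ with $S$ entire. As before, $v=\mu s+\text{const}$ with $\mu\neq0$. Thus $\Phi$ is proportional to $(\rho-\rho_0)^{2i/\mu}$, which is single-valued only if $2i/\mu$ is an integer. But $\mu=f'/f$ is real, so this is impossible.

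\paragraph{$\rho$ has a pole $s_0$.} A neighbourhood of $s_0$ is mapped onto a neighbourhood of $\rho=\infty$. By \eqref{factor}, $\Phi$ is bounded there, so $\Phi$ and $W$ are rational. Since $e^{2is}$ has non-zero derivative, the chain rule shows that $\Phi$ has non-zero derivative at infinity in the coordinate $1/\rho$. Therefore
\begin{equation}
2W=\rho^{-4}\{\Phi;1/\rho\}=O(\rho^{-4}).
\end{equation}
In particular, $W$ is the sum of its principal parts,
\[
W=-\sum_j\frac{l_j(l_j+1)}{(\rho-\rho_j)^2}.
\]
The coefficient of $\rho^{-2}$ at infinity is $-\sum_jl_j(l_j+1)$, and it must vanish. So there are no poles, and $W=0$.

\medskip
It follows that $\chi_\pm$ are affine functions of $\rho$. They are complex conjugates for real $\rho$, and $\chi_-\partial_\rho\chi_+-\chi_+\partial_\rho\chi_-=2i$. Up to a phase, then, $\chi_+=L+i(\rho-\rho_0)/L$ with $L>0$ and $\rho_0$ real. Hence
\begin{equation}\label{quadratic}
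f=\chi_+\chi_-=L^2+\frac{(\rho-\rho_0)^2}{L^2}.
\end{equation}
Along the gradient lines $g=f\,\dd s^2=\dd\rho^2/f$, so
\begin{equation}\label{gradw}
|\dd w|_g^2=\tfrac14(\partial_\rho f)^2=\frac{f}{L^2}-1 .
\end{equation}
This holds on an open set, and by analyticity on all of $M$. The theorem is proved.

\section{Supergravity backgrounds}\label{sec:appl}

\subsection{Compact spaces and sources}

\begin{corollary}\label{cor:global}
Let $w$ be non-constant. The rotating string is integrable over no ball of $M$ if any of the following holds:
\begin{enumerate}
\item[(a)] $w$ has a local maximum, as it does when $M$ is closed;
\item[(b)] $\inf w=0$;
\item[(c)] $w$ is unbounded along a curve of finite length;
\item[(d)] $b\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We must exclude option (ii). It implies $b=0$, $w\geq L$ and $|\dd\log w|_g<1/L$, which contradict (d), (b) and (c) respectively. It also implies that $w=L$ at every critical point. So $w$ would be constant near a local maximum, and hence everywhere.
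\end{proof}

Condition (b) holds near a localized D$p$-brane with $p\leq6$ that fills AdS. Condition (c) describes the usual supergravity singularity of an O-plane. In (a) the maximum may be degenerate, in which case its Hessian need not reveal any obstruction.

The earlier Hessian condition follows from the theorem. Differentiating (ii) twice at a critical point gives $(\mathrm{Hess}\,w)^2=L^{-1}\mathrm{Hess}\,w$. So the Hessian of $f$ with respect to $g$ has eigenvalues $0$ and $2$ only. These are the values in \cite{Giataganas}, and the values $0$ and $\frac12$ in the normalization of \cite{Wulff}.

\subsection{Fixed parameters}

When the background is algebraic, no assumption on the parameter dependence is needed.

\begin{corollary}\label{cor:fixed}
Suppose that, in some coordinates, $f$ and $g_{ij}$ belong to a finite extension $\mathbb A$ of $\CC(y)$, and that neither (i) nor (ii) holds. Consider the values of $(\omega,a)$ for which the flow on $K=0$ has $n$ independent commuting integrals in $\mathbb A(e^r,p_r,p_i)$. These values lie in a countable union of algebraic curves. In particular, almost every real $(\omega,a)$ is excluded.
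\end{corollary}

\begin{proof}
Exhaust $\mathbb A[e^r,p_r,p_i]$ by a sequence of finite-dimensional complex subspaces, and take the numerators and denominators from one of them. The polynomial $K$ is monic in $p_r$ and polynomial in $(\omega,a)$. After division by $K$, the required properties become polynomial equations and inequations in $(\omega,a)$ and in finitely many unknown coefficients. They define a constructible set. If its projection to the $(\omega,a)$-plane were Zariski dense, there would be a solution with coefficients in $\overline{\CC(\omega,a)}$. This would give admissible integrals over a small ball, contradicting the theorem. So each projection lies in a curve.
\end{proof}

\subsection{Class I and Class II backgrounds}

The vacua of \cite{LMNR1,LMNR2} studied in \cite{Filippas} have $b=0$ and
\begin{equation}
\dd s^2=f\,\dd s^2_{\mathrm{AdS}_3}+f_2\,\dd s^2_{\mathrm S^2}+\frac{\dd\rho^2}{f}+f_3\,\dd s^2_{\mathrm{CY}_2},\qquad
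\frac{u^2}{f^2}=\begin{cases}h_4h_8&\text{Class I},\\ (h_4-h_8)(h_4+h_8)&\text{Class II}.\end{cases}
\end{equation}
On each interval, $u,h_4,h_8$ are affine functions of $\rho$. The factor $f_2$ depends only on $\rho$, and $f_3$ depends only on the ratio $h_8/h_4$.

\begin{corollary}
If the rotating string is integrable over some ball of one interval, then $h_4$ and $h_8$ are constant multiples of $u$ on that interval. For $\mathrm{CY}_2=\mathrm T^4$ the converse holds.
\end{corollary}

\begin{proof}
Here $|\dd w|^2_g=\frac14(\partial_\rho f)^2$, so a non-constant solution of (ii) has the form \eqref{quadratic}. Then $u^2$ would have degree at least four, which it does not. Hence $f$ is constant, and unique factorization gives the claim.

Conversely, if the three functions are proportional, then $f$ and $f_3$ are constant. The seven integrals are the part of $K$ that depends on $(r,p_r)$, the squared total and the azimuthal angular momenta on S$^2$, and the four momenta on T$^4$.
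\end{proof}

In Class I with T$^4$, the exceptions are the Abelian ($u'=0$) and non-Abelian ($u'\neq0$) T-duals of AdS$_3\times$S$^3\times$T$^4$, in agreement with \cite{Filippas}. The Class II exceptions are also unwarped. A quiver with a kink in $h_4$ or $h_8$ cannot be exceptional on both sides of the kink, since $u$ has no kinks. We have used neither the boundary conditions nor the inequalities on the brane charges on which the argument of \cite{Filippas} relies.

\section{Epilogue}\label{sec:epi}

We have shown that integrability of rotating strings allows an AdS$_d$ factor, $d\geq3$, to be warped in only one way, namely as a slice of AdS$_{d+1}$. On a closed internal space it allows no warping at all. This establishes, for this sector, the rule suggested in \cite{Filippas}, together with the exception already visible in \cite{Wulff}. To test a new background, one can now check whether $(1+|\dd w|_g^2)/w^2$ is constant. If it is not, the sector is non-integrable.

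The result has definite limits. It excludes admissible integrals, and it does not prove chaos or exclude integrals that are merely smooth. The passage from a non-integrable truncation to the full $\sigma$-model is the usual premise of the method. The condition is not sufficient for integrability of the full string, since the internal $\sigma$-model of an unwarped background can itself be non-integrable. Finally, the proof uses the two commuting isometries $\partial_t$ and $\partial_\phi$, so AdS$_2$ vacua are not covered.

\appendix

\section{Ziglin's lemma and differential Galois theory}\label{app:galois}

These are the standard arguments of \cite{Ziglin,MR}, adapted to our coefficient fields. Let $\mathcal C$ be the field of constants of $\FF$.

\begin{proof}[Proof of Lemma \ref{lem:ziglin}]
Multiply the $I_j$ by powers of $\eps$ so that they lie in $\FF(Z)[[\eps]]$. Denote their values at $\eps=0$ by $I_j^0$. Let $\nu\geq0$ be the order in $\eps$ of $\dd_ZI_1\wedge\dots\wedge\dd_ZI_n$. If $\nu=0$, we are done.

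If $\nu>0$, the $I_j^0$ are algebraically dependent over $\FF$, by the Jacobian criterion. Take a relation with the fewest monomials and with one coefficient equal to $1$. The derivation $\partial_t+\{\cdot,\HH|_{\eps=0}\}$ kills every $I^0_j$. Applying it gives a shorter relation, which must be trivial. So the coefficients lie in $\mathcal C$.

Now choose a non-zero polynomial $P$ over $\mathcal C$, of least degree, with $P(I^0)=0$. Some partial derivative $\partial_jP$ is non-zero, and $\partial_jP(I^0)\neq0$ by minimality. Replace $I_j$ by $P(I)/\eps$. The new functions are again a complete set in $\FF(Z)[[\eps]]$. Their wedge product has been multiplied by $\partial_jP(I)/\eps$, so $\nu$ has dropped by one. Repeat until $\nu=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:MR}]
Let $\Psi$ be a symplectic fundamental matrix in a Picard--Vessiot extension. The Galois group $\mathcal G\subset\mathrm{Sp}(2n,\mathcal C)$ acts on $\Psi$ by right multiplication. The functions $J_j(z)=I_j(\Psi z)$ have zero $t$-derivative, so they lie in $\mathcal C(z)$. They are independent and commute. Galois automorphisms fix the coefficients of both $I_j$ and $J_j$, so the $J_j$ are $\mathcal G$-invariant.

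Each element of the Lie algebra of $\mathcal G$ is the Hamiltonian vector field of a quadratic form. By invariance it is tangent to the generic level sets of the $J_j$, which are Lagrangian. Any two such quadratic forms therefore commute, and the Lie algebra is Abelian. The Galois group of a decoupled block is a quotient of $\mathcal G$.
\end{proof}

\section{Polynomial solutions of the product equation}\label{app:gap}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
\textbf{Step 1.} The solutions of \eqref{sym2} form the adjoint representation of SL$(2)$. A connected Abelian subgroup fixes a non-zero vector in this representation. So \eqref{sym2} has a solution $R\neq0$ that is algebraic over $\FF$, and hence over $\MM(k)$.

\smallskip\noindent
\textbf{Step 2.} Embed the algebraic closure of $\MM(k)$ in the Puiseux series in $1/k$ over $\overline{\MM}$, where $\partial_s$ acts on the coefficients. Let $R_*$ be the leading coefficient of any non-zero Puiseux solution of \eqref{sym2}. The highest power of $k$ gives $(eR_*)'=0$, so $R_*$ is a constant multiple of $1/e$. By subtracting leading terms repeatedly, we see that any two such solutions differ by a factor independent of $s$.

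In particular, $\Lambda=R'/R$ is the same for all conjugates of $R$ over $\MM(k)$. Therefore $\Lambda\in\MM(k)$.

\smallskip\noindent
\textbf{Step 3.} By \eqref{sym2}, the quantity $\Delta=2RR''-R'^2+4QR^2$ is independent of $s$. It is non-zero, because its leading term is that of $4k^2e^2R^2$. Thus
\begin{equation}
P=\Delta/R^2=2\Lambda'+\Lambda^2+4Q
\end{equation}
is a non-zero element of $\MM(k)$, and $P'=-2\Lambda P$.

Fix a generic point $s_1$ near $0$. For all but finitely many $k$, the function $\sqrt{P(s_1,k)/P(s,k)}$ has logarithmic derivative $\Lambda$ near $s_1$, and so it solves \eqref{sym2}. Its initial data at $s_1$ are $(1,\Lambda,\Lambda'+\Lambda^2)$, which are rational in $k$. Multiply them by a common denominator $D(k)$. The solution $\tilde R$ with these polynomial initial data is holomorphic on a fixed disc around $s=0$ and entire in $k$. Moreover,
\[
\tilde R^2=D(k)^2\,\frac{P(s_1,k)}{P(s,k)}
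\]
is rational in $k$, of degree bounded independently of $s$. An entire function with a rational square is a polynomial. So $\tilde R$ is polynomial in $k$, and by Step 2 its leading coefficient can be normalized to $1/e$.
\end{proof}

\end{document}
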